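\documentclass[aps,prl,onecolumn,amsmath,amssymb]{revtex4-2}
\begin{document}
\title{Elastic Depinning of Crystal Fronts in the Swift--Hohenberg Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A one-dimensional front between a pattern and a uniform state of the Swift--Hohenberg equation depins at a saddle-node. We prove that in two or more dimensions a crystal front loses stability before this point, unless the location of the saddle-node is stationary with respect to the lattice period along the front. For weak pinning the instability covers the entire pinning range, unless the crystal is free of stress to all orders. For nondegenerate fronts in the plane we prove a $|q|^{4/3}$ law for the growth rate at the saddle-node, and find the true threshold near the exceptional period. An asymptotic calculation gives the barrier for thermally activated motion.
\end{abstract}
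\maketitle

The Swift--Hohenberg (SH) equation \cite{SH} is a minimal model in which a cellular pattern coexists with a uniform state. The front between them locks to the pattern and stays at rest over an interval of parameters \cite{pomeau}. Aranson, Malomed, Pismen, and Tsimring \cite{AMPT} showed that in one dimension this interval ends at a saddle-node (fold) with a localized zero mode. At a distance $\delta$ from the fold they obtained a speed proportional to $\delta^{1/2}$ on one side and an activation barrier proportional to $\delta^{3/2}$ on the other. They expected hexagonal crystals to behave in the same way. Their method was later applied to localized states and stripe fronts \cite{BK,lloyd19}. For hexagon fronts, the folds have been computed \cite{LSAC,lloyd21}, the exponentially small pinning range near onset has been estimated \cite{KC}, and stick-slip motion has been followed beyond the folds \cite{lloyd21}. These calculations of planar fronts are set on a periodic strip that fits the lattice. This Letter determines how the picture changes when the front is unbounded.

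We consider, in $d\ge2$ dimensions,
\begin{equation}
u_t=-E[u],\qquad E[u]=A^2u+W'(u),\qquad A=1+\nabla^2,
\label{SH}
\end{equation}
with $W=-\epsilon u^2/2-\nu u^3/3+u^4/4$. Reference \cite{AMPT} has $\nu=0$. A \emph{planar solution} is a bounded stationary solution $U$ that is periodic in the directions normal to the $x$ axis, and $y$ is the coordinate along any one such direction. It is a \emph{crystal front} if it tends to a constant $u_+$ as $x\to+\infty$ and to a fully periodic solution $u_p$ as $x\to-\infty$. An overbar denotes the average over a transverse cell, and $\langle f,g\rangle=\int\overline{f^*g}\,dx$.

Let ${\cal H}=A^2+W''(U)$. A perturbation $e^{\lambda t+iqy}v$, with $v$ transversely periodic, obeys ${\cal H}_qv=-\lambda v$, where
\begin{equation}
{\cal H}_q={\cal H}+iqK_1+q^2K_2-4iq^3\partial_y+q^4,\qquad
K_1=4A\partial_y,\quad K_2=-2A-4\partial_y^2 .
\label{Hq}
\end{equation}
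We set $\lambda(q)=-\inf{\rm spec}\,{\cal H}_q$. The solution is \emph{stable} if ${\cal H}\ge0$ on $L^2(\mathbb R^d)$, which requires $\lambda(q)\le0$ for all $q$.

We shall show that the zero mode of Ref.~\cite{AMPT} pulls on the crystal behind it, and that the elastic response destabilizes the front. The mechanism is that of Asaro, Tiller, and Grinfeld \cite{ATG}, with the surface stress included \cite{MP}. It has been studied in phase-field-crystal models by simulation and by amplitude equations \cite{PFC}, and phenomenologically for facets \cite{politi}. The new results are its proof for pinned fronts of the full equation, its exact relation to the fold, and the resulting threshold laws. Theorems 1--3 are proved for any front satisfying their hypotheses. For the existence of hexagon fronts and their folds we rely on the numerical evidence of Refs.~\cite{LSAC,lloyd21}. The final calculation, on noise, is a formal asymptotic one.

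\paragraph*{A stress inequality.}
Let $e_+=u_+^2/2+W(u_+)$ be the energy density of the uniform state (for a general planar solution any constant will do). Direct differentiation shows that
\begin{equation}
\Pi_{ij}=\left[\tfrac12(Au)^2+W-e_+\right]\delta_{ij}-Au\,\partial_i\partial_ju+\partial_iu\,\partial_jAu
\quad\text{obeys}\quad \partial_j\Pi_{ij}=E[u]\,\partial_iu .
\label{stress}
\end{equation}
The mean of $\Pi_{ij}$ in the crystal is its stress $\sigma_{ij}$. For a front, $\overline{\Pi_{ix}}$ is independent of $x$ and vanishes at $+\infty$, so $\sigma_{ix}=0$. Nothing forces $\sigma_{yy}$ to vanish.

Write $\Pi'[\phi]$ for the linearization of $\Pi$ about $U$. To a real, smooth, transversely periodic $\phi$, localized in $x$, we assign a pinning stiffness and a change of surface stress:
\begin{equation}
\kappa[\phi]=\langle\phi,{\cal H}\phi\rangle,\qquad
S[\phi]=\int\overline{\Pi'_{yy}[\phi]}\,dx=-4\langle\phi,A\partial_y^2U\rangle .
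\label{S}
\end{equation}
The last equality follows from $E[U]=0$ and integration by parts. Put $\|\phi\|_*=\|\phi\|_{H^1}+\|(1+|x|)\phi\|_{L^1}$.

\medskip\noindent{\bf Theorem 1.} {\it There is a constant $C$, depending only on bounds for $|U|$, $|\epsilon|$, and $|\nu|$, such that every stable planar solution satisfies, for all $\phi$,
\begin{equation}
S[\phi]^4\le C\,\|\phi\|_*^2\,\kappa[\phi].
\label{ineq}
\end{equation}
If a planar solution has a $\phi$ with $\kappa[\phi]=0$ and $S[\phi]\ne0$, then $\lambda(q)\ge c|q|^{4/3}$ for some $c>0$ and all small $q$.}\medskip

To prove this, normalize $\|\phi\|_*=1$. All derivatives of $U$ are bounded by elliptic regularity. Let $\theta(x)$ be a smooth cutoff, equal to $1$ for $|x|\le L$ and to $0$ for $|x|\ge2L$, where $1\le L\le1/|q|$. We use the trial function
$$
v=\phi+ib\,\theta f,\qquad f=\partial_yU,\quad b\in\mathbb R .
$$
It corrugates the front and slides a layer of depth $L$ along it. Pairing ${\cal H}f=0$ with $\theta^2f$ gives
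$$
\langle\theta f,{\cal H}\theta f\rangle=\int\overline{(2\theta'f_x+\theta''f)^2-2\theta'^2fAf}\;dx=O(1/L).
$$
Since ${\cal H}$ is real and symmetric, it produces no cross term. Since $K_1$ is real and antisymmetric,
$$
\langle v,iqK_1v\rangle=-2qb\langle\phi,K_1\theta f\rangle=2qb\,[S+O(1/L)].
$$
The other terms of (\ref{Hq}) contribute $O(q^2\|v\|_{H^1}^2)=O(q^2+q^2b^2L)$. Now $|qb|/L\le q^2+b^2/L$ and $q^2L\le1/L$, so
$$
\langle v,{\cal H}_qv\rangle\le\kappa+2qbS+C_0(q^2+b^2/L),
$$
where we may take $C_0\ge|S|$. The choice $b=-qSL/C_0$ yields
\begin{equation}
\langle v,{\cal H}_qv\rangle\le\kappa+C_0q^2-q^2S^2L/C_0 .
\label{trial}
\end{equation}
For $S\neq0$, take $q=1/L=S^2/2C_0^2$. The right side becomes $\kappa-S^4/4C_0^3$, which proves (\ref{ineq}); the case $S=0$ is trivial. For $\kappa=0$, take $L=|q|^{-2/3}$. Then $\|v\|^2=O(1+b^2L)$ stays bounded and (\ref{trial}) is below $-c|q|^{4/3}$. This completes the proof.

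\paragraph*{The saddle-node.}
Let $U_0$ be the front at a fold $\epsilon=\epsilon_c$, and let $U_1$ be its exponentially localized zero mode. As in Ref.~\cite{AMPT}, define
$$
\alpha=\langle U_1,U_1\rangle,\qquad\beta=\langle U_1,U_0\rangle,\qquad
\gamma=\tfrac12\langle W'''(U_0),U_1^3\rangle .
$$
A nondegenerate fold has $\beta\gamma\ne0$. Suppose that it continues smoothly when the period $\ell$ along $y$ is changed. In coordinates where the period is fixed, the derivative of $A$ with respect to $\ln\ell$ is $-2\partial_y^2$. Differentiating $E[U_0]=0$ with respect to $\ln\ell$ gives ${\cal H}\dot U_0-4A\partial_y^2U_0-\dot\epsilon_cU_0=0$, where $\dot U_0$ grows at most linearly in $x$. Projection on $U_1$ gives the exact relation
\begin{equation}
S\equiv S[U_1]=\beta\,\ell\,\frac{d\epsilon_c}{d\ell}.
\label{slope}
\end{equation}

Since $\kappa[U_1]=0$, Theorem 1 now shows that \emph{the front at the fold is unstable whenever $d\epsilon_c/d\ell\ne0$}. Multiplying $e^{iqy}v$ by a slowly varying cutoff gives a compactly supported function on which ${\cal H}$ is negative. Hence every bounded stationary solution, planar or corrugated, with $\epsilon$ near $\epsilon_c$ and close to $U_0$ on a fixed bounded region, is also unstable. Stable pinning on this branch therefore ends a finite distance before the fold.

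Lloyd \cite{lloyd21} found numerically that the folds of both principal hexagon fronts depend strongly on $\ell$ at $\nu=1.6$, with an extremum near the linearly critical period. By (\ref{slope}), these folds can be limits of stability in the plane only at the stationary points of the computed curves. Rolls parallel to the front have $S=0$ and need a separate remark \cite{rolls}.

\paragraph*{Weak pinning.}
For a wide front the instability is not confined to the vicinity of the fold. Let ${\bf R}$ be a lattice vector of the crystal with $x$ component $h>0$, and set $Df({\bf r})=f({\bf r}-{\bf R})-f({\bf r})$.

\medskip\noindent{\bf Theorem 2.} {\it Consider a family of crystal fronts, indexed by $\omega\to0$, with $U,\epsilon,\nu,h,1/h$ bounded. Suppose that for a fixed $n$
\begin{equation}
|D^jU|\le C_j\,\omega^j\exp(-\omega^n|x|),\qquad j=1,2,\dots
\label{slow}
\end{equation}
If the fronts are stable, then $\sigma_{yy}=O(\omega^N)$ for every $N$.}\medskip

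The proof constructs an almost neutral mode by interpolating between lattice translates of the front. A similar interpolation is used for near-identity maps in Ref.~\cite{GV}. First, the product rule for differences and interior estimates for $A^2D^jU=-D^jW'(U)$ extend (\ref{slow}) to all derivatives of $D^jU$. Set
$$
U^{(t)}=\sum_{j=0}^N\binom tj D^jU,\qquad \phi=\partial_tU^{(t)}\big|_{t=0}.
$$
Then $U^{(t)}({\bf r})=U({\bf r}-t{\bf R})$ for $t=0,1,\dots,N$.

Let $P$ be a polynomial in $u$ and its derivatives, and expand $P(U^{(t)})=\sum_j\binom tjP_j$. For $j\le N$, the interpolation property gives $P_j=D^jP(U)$. For $j\ge1$, the coefficient of $t^j$ in $U^{(t)}$, and hence in $P(U^{(t)})$, obeys the bound (\ref{slow}). So does $P_j$, which is a combination of the coefficients of $t^i$ with $i\ge j$. Differentiation at $t=0$ therefore gives
\begin{equation}
P'[\phi]=\sum_{j=1}^N\frac{(-1)^{j-1}}{j}D^jP(U)+O\big(\omega^{N+1}e^{-\omega^n|x|}\big).
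\label{interp}
\end{equation}

For $P=E$ the sum vanishes, so $\kappa[\phi]=O(\omega^{N+2-n})$. For $P=\Pi_{yy}$ we have $\int\overline{DP}\,dx=h\sigma_{yy}$, while $\int\overline{D^jP}\,dx=0$ for $j\ge2$. Thus $S[\phi]=h\sigma_{yy}+O(\omega^{N+1-n})$. Finally, $\|\phi\|_*=O(\omega^{1-2n})$. Inequality (\ref{ineq}) gives $S[\phi]^4=O(\omega^{N+4-5n})$. As $N$ is arbitrary, the theorem follows.

Condition (\ref{slow}) follows from Eq.~(\ref{SH}) for $\langle10\rangle$ hexagon fronts of small amplitude $\eta$. By this we mean fronts with $d=2$, $u_+=0$, and
$$
\epsilon=O(\eta^2),\quad \nu,\,U=O(\eta),\quad
\ell=\frac{4\pi}{\sqrt3}+O(\eta),\quad {\bf R}=(h,\ell/2),\quad h=2\pi+O(\eta),
$$
which differ from their limits by $O(\eta e^{-c\eta|x|})$. Put $d_0=\sup|U|$, and let $d_j$, $j\ge1$, be the supremum of $e^{c\eta|x|}|D^jU|$. Then $d_0,d_1,d_2=O(\eta)$.

On the harmonics $e^{2\pi imy/\ell}$ with $|m|\ge2$, the operator $A^2$ has a bounded inverse in this weighted norm. For $m=0,\pm1$ we have $A=\partial_x^2+k_m^2$, with $k_0=1$ and $k_{\pm1}=1/2+O(\eta)$. Set $h_0=2\pi$ and $h_{\pm1}=\pi/k_{\pm1}$. Variation of constants gives $(-1)^mf(x-h_m)-f(x)=JAf$, where $J$ is convolution with a bounded kernel on $[0,h_m]$. Since $h-h_m=O(\eta)$, we get $D=JA+G$, with $Gf$ bounded locally by $C\eta\sup|f'|$. These operators commute, so
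$$
D^2=J^2A^2+2GD-G^2 .
$$

Suppose that $d_i=O(\eta^{(i+1)/3})$ for $i\le j+1$, where $j\geq1$. The same bounds then hold for derivatives, and the product rule gives $A^2D^jU=-D^jW'(U)=O(\eta^{(j+3)/3})$ in the weighted norm. Applying the last identity to $D^jU$ yields $d_{j+2}=O(\eta^{(j+3)/3})$. By induction, (\ref{slow}) holds with $\omega=\eta^{1/3}$ and $n=4$.

Thus \emph{a small-amplitude $\langle10\rangle$ front can be stable only if $\sigma_{yy}$ is smaller than every power of $\eta$}, wherever it lies in the pinning range. For comparison, the usual one-mode approximation $u_p\simeq2a_0\sum_{j=1}^3\cos({\bf k}_j\cdot{\bf r})$ gives $\sigma_{yy}\simeq8a_0^2(\ell-\ell_0)/\ell_0$ near the stress-free period $\ell_0$. Any mismatch of algebraic size then destabilizes the whole pinning range of Ref.~\cite{KC}.

\paragraph*{Growth rate and threshold.}
To obtain sharp constants, take $d=2$ and a family of fronts $U(s,\ell)$ that are even in $y$, with a nondegenerate fold at $s=0$ and $\partial_sU=U_1$ there. We make two assumptions.

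(i) Both phases are strictly stable. That is, $W''(u_+)>0$; the crystal has periods $(\Lambda,0)$ and $(0,\ell)$; its Bloch operators are bounded below by $c|{\bf k}|^2$; and its only zero modes at ${\bf k}=0$ are the two translations.

(ii) The front consists of its two far fields, joined by a cutoff, plus an exponentially localized remainder, all depending smoothly on $(s,\ell)$. At the fold, ${\cal H}\ge0$ on the strip, and $U_1,\partial_xU_0,\partial_yU_0$ span the $\ell$-periodic solutions of ${\cal H}v=0$ of at most polynomial growth.

Choose the sign of $U_1$ so that $\gamma>0$, and consider the side $s\ge0$. Projecting the stationary equation on $U_1$ gives $\delta\equiv|\epsilon-\epsilon_c|\simeq\gamma s^2/|\beta|$. The stiffness of $U_1$ about the front $U(s,\ell)$ is
\begin{equation}
\kappa=2\gamma s+O(s^2)\simeq2(|\beta|\gamma\delta)^{1/2}.
\label{kappa}
\end{equation}

By (i) and the implicit function theorem, $u_p$ continues to crystals whose lattice is deformed by a matrix $F$ near $1$. Let $\Phi(F)$ be their energy per unit undeformed area, with the density counted from $e_+$. The elastic moduli are $C_{ijkl}=\partial^2\Phi/\partial F_{ij}\partial F_{kl}$ at $F=1$. A small strain $\varepsilon_{ij}$ changes $\nabla^2$ by $-2\varepsilon_{ij}\partial_i\partial_j$, so (\ref{stress}) gives $\partial\Phi/\partial F=(\det F)\,\sigma F^{-T}$. Linearize this relation with $F=1+\nabla\xi$, and denote the stress increment by $\sigma'$. Since $\sigma_{ix}=0$,
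\begin{equation}
\partial_j(C_{ijkl}\partial_l\xi_k)=\partial_j\sigma'_{ij},\qquad
C_{ixkl}\partial_l\xi_k=\sigma'_{ix}-\sigma_{iy}\partial_y\xi_x .
\label{traction}
\end{equation}

Let $m_{ij}$ be the mean of $\partial_iu_p\,\partial_ju_p$. For $\lambda\ge0$ and $q\neq0$, consider the decaying solution of
\begin{equation}
\partial_j(C_{ijkl}\partial_l\xi_k)=\lambda m_{ij}\xi_j\quad(x<0),\qquad \xi|_{x=0}={\bf c}\,e^{iqy}.
\label{elastic}
\end{equation}
It is unique because (i) makes the moduli strongly elliptic, as shown below. Its traction $C_{ixkl}\partial_l\xi_k=(Z{\bf c})_ie^{iqy}$ at $x=0$ defines the impedance matrix $Z(q,\lambda)$. The number ${\bf c}^\dagger Z{\bf c}$ is the minimum of the quadratic energy associated with (\ref{elastic}). Hence $Z$ is Hermitian, increases with $\lambda$, and is homogeneous of degree one in $(|q|,\sqrt\lambda)$. For $q^2\ll\lambda$, mirror symmetry makes $Z$ asymptotically diagonal and positive, with
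$$
Z_{yy}\simeq(\mu m\lambda)^{1/2},\qquad\mu=C_{yxyx},\quad m=m_{yy}.
$$
When $Z(q,0)>0$, we define the compliance $g$ by $(Z^{-1})_{yy}=g/|q|$ at $\lambda=0$. An unstressed isotropic crystal with Young modulus $Y$ has $g=2/Y$.

At a fold with $S=0$, the function $K_1U_1$ is orthogonal to the three solutions listed in (ii). The Fredholm alternative in the weighted spaces used below gives an odd, localized $U_2$ with ${\cal H}U_2=-K_1U_1$. The line stiffness is then
$$
\Gamma=\langle U_1,K_2U_1\rangle-\langle U_2,{\cal H}U_2\rangle .
$$

\medskip\noindent{\bf Theorem 3.} {\it Assume (i) and (ii).

(a) At a fold with $S\ne0$,
\begin{equation}
\lambda(q)=\left(\frac{S^2}{\alpha\sqrt{\mu m}}\right)^{2/3}|q|^{4/3}\,[1+o(1)],\qquad q\to0 .
\label{rate}
\end{equation}

(b) Let $S=0$ at $\ell=\ell_*$. Suppose that this fold has $\Gamma>0$, $Z(q,0)>0$, and $\lambda(q)<0$ for all nonzero $q$ in the Brillouin zone. For each $\zeta>0$, the fronts with $(s,\ell)$ sufficiently near $(0,\ell_*)$ are unstable if $\delta<(1-\zeta)\delta_*$ and stable if $\delta>(1+\zeta)\delta_*$, where
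\begin{equation}
\delta_*=\frac{g^4S(\ell)^8}{64\,|\beta|\gamma\,\Gamma^2}.
\label{threshold}
\end{equation}
Here $g,\Gamma,\beta,\gamma$ are evaluated at $\ell_*$.}\medskip

By (\ref{slope}), $\delta_*\propto(\ell-\ell_*)^8$ at a nondegenerate extremum of $\epsilon_c(\ell)$.

Both parts follow from one dispersion relation. Put $\rho=(q^2+\lambda)^{1/2}$. Take a sequence of fronts tending to a fold, with eigenfunctions ${\cal H}_qv=-\lambda v$ such that $q\ne0$, $\lambda\ge0$, $\rho\to0$, and $\rho Z^{-1}$ is bounded. We claim that
\begin{equation}
\kappa+\alpha\lambda+\Gamma q^2-q^2S^2(Z^{-1})_{yy}=o\left(\kappa+\rho^2+q^2S^2/\rho\right).
\label{disp}
\end{equation}
If $S$ has a nonzero limit, $q^2$ is part of the error and $\Gamma$ need not be defined. The proof uses a far-field/core decomposition of the kind developed in Ref.~\cite{farfield}.

\emph{Far field.} Differentiating the family of deformed crystals shows that, for affine $\xi$, the linearized equation about $u_p$ has the solution
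\begin{equation}
V=-\xi\cdot\nabla u_p+\psi_{kl}\partial_l\xi_k ,
\label{V}
\end{equation}
with periodic $\psi_{kl}$. For this solution,
$$
\Pi'_{ij}[V]=-\xi\cdot\nabla\Pi_{ij}+(\text{a periodic function with mean }\sigma'_{ij}).
$$
For slowly varying $\xi$ this holds up to $O(\nabla^2\xi)$. Apply the Lyapunov--Schmidt reduction to the Bloch operator of the crystal, with the two translations as kernel. To first order in ${\bf k}=(k,q)$ the reduced solution is (\ref{V}). By the linearization of (\ref{stress}) and the first identity in (\ref{traction}), the reduced $2\times2$ matrix is $C_{ijkl}k_jk_l+\lambda m_{ik}$ plus analytic terms of higher order. Assumption (i) therefore implies strong ellipticity.

By Rouch\'e's theorem the determinant has four small zeros $k$, all $O(\rho)$, two in each half-plane. The Bloch operator is invertible elsewhere in a thin strip $|{\rm Im}\,k|\le r$, modulo $2\pi/\Lambda$. The solutions associated with the two zeros that give decay at $-\infty$ have the form (\ref{V}), up to $O(\rho^2|{\bf c}|)$, where $\xi|_{x=0}={\bf c}e^{iqy}$. After rescaling space by $\rho$, the field $\xi$ and its derivatives approach the solution of (\ref{elastic}). From now on we remove the factor $e^{iqy}$ from $V$.

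\emph{Core.} Let $\chi(x)$ be a smooth cutoff with $\chi=1$ for $x<-1$ and $\chi=0$ for $x>0$. The function $\chi v$ solves the crystal equation with an exponentially localized source. Shifting the Bloch integral to ${\rm Im}\,k=-r$ writes it as one of the solutions $V$ plus a term decaying like $e^{rx}$. At $+\infty$, $v$ decays exponentially by (i). Hence
$$
v=aU_1+\Psi+w,\qquad \Psi=\chi V-{\bf c}\cdot(\nabla U-\chi\nabla u_p),\qquad\langle U_1,w\rangle=0 .
$$
The remainder $w$ has finite norm $\|w\|=\|\cosh(rx)\,w\|_{H^4}$, and
$$
\Psi+{\bf c}\cdot\nabla U=O\big(\rho|{\bf c}|(1+|x|)\big).
$$
Set $M={\cal H}_q+\lambda$. Since ${\cal H}\nabla U=0$ and $V$ solves the crystal equation, $M\Psi=O(\rho|{\bf c}|)$ in the weighted $L^2$ norm. Likewise $MU_1=O(\rho+\kappa)$.

At the fold, ${\cal H}$ is Fredholm between the weighted spaces, because neither far field has a spatial exponent with real part $\pm r$. Its kernel is spanned by $U_1$. It is therefore bounded below on $U_1^\perp$. This bound persists for $M$ and for nearby fronts: once the coordinates are stretched to match the cells, the coefficients change by uniformly small amounts. Thus
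\begin{equation}
\|w\|\le C\left[\rho|{\bf c}|+(\rho+\kappa)|a|\right].
\label{w}
\end{equation}

\emph{Force balance.} Linearize (\ref{stress}) on $e^{iqy}v$, remove the factor $e^{iqy}$, and integrate:
$$
\overline{\Pi'_{ix}}(x_0)=\int_{x_0}^\infty\left(iq\,\overline{\Pi'_{iy}}+\lambda\,\overline{v\,\partial_iU}\right)dx .
$$
Average $x_0$ over one crystal period near $-\rho^{-1/4}$. On the left, the localized terms are exponentially small, and $\overline{\xi\cdot\nabla\Pi_{ix}}$ drops out because $\overline{\Pi_{ix}}=0$. What remains is $\sigma'_{ix}|_{x=0}+o(\rho)|{\bf c}|$. On the right there are three contributions:
\begin{itemize}
\item $\Psi$ gives $iq\sigma_{iy}c_x+O(\rho^{3/2}|{\bf c}|)$, since $\Pi'[\nabla U]=\nabla\Pi$;
\item $aU_1$ gives $iqSa\,\delta_{iy}+O(\rho(\rho+\kappa)|a|)$, by (\ref{S}) and parity;
\item $w$ gives $O(\rho\|w\|)$.
\end{itemize}
The second identity in (\ref{traction}), together with (\ref{w}), now yields
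\begin{equation}
Z{\bf c}=iqSa\,{\bf e}_y+o(\rho)|{\bf c}|+O\big(\rho(\rho+\kappa)|a|\big).
\label{balance}
\end{equation}
If $a=0$, this forces ${\bf c}=0$ and then $v=0$. We may therefore set $a=1$, and $|{\bf c}|\le C(|qS|/\rho+\rho+\kappa)$.

\emph{Projection on the zero mode.} Expand $\langle MU_1,v\rangle=0$ using (\ref{Hq}). We have $\langle{\cal H}U_1,\nabla U\rangle=0$ and $\langle K_1U_1,\nabla U\rangle=[S+O(\kappa)]{\bf e}_y$. Hence
\begin{equation}
\kappa+\alpha\lambda+q^2\langle U_1,K_2U_1\rangle+iqSc_y-iq\langle K_1U_1,w\rangle
=O\big(\rho(\rho+\kappa)|{\bf c}|\big)+o(\kappa+\rho^2).
\label{proj}
\end{equation}
If $S\to0$, the bound leading to (\ref{w}), applied to $w-iqU_2$, gives $\|w-iqU_2\|=o(q)+O(\kappa+\rho^2+\rho|{\bf c}|)$. The third and fifth terms in (\ref{proj}) then combine into $\Gamma q^2$. Otherwise (\ref{w}) suffices to put them in the error. Substitute $c_y$ from (\ref{balance}) and use $\rho|qS|\le\rho^{1/2}(\rho^2+q^2S^2/\rho)$. This proves (\ref{disp}).

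We can now finish the proof of Theorem 3. For nonzero $q$, the essential spectrum of ${\cal H}_q$ is strictly positive by (i). Any $\lambda(q)\ge0$ is therefore an eigenvalue.

In case (a), Theorem 1 gives $\lambda(q)\gg q^2$, and (ii) gives $\lambda(q)\to0$. Relation (\ref{disp}) becomes $\alpha\lambda\simeq q^2S^2/(\mu m\lambda)^{1/2}$, which is (\ref{rate}).

In case (b), continuity of the spectrum shows that an unstable front near $(0,\ell_*)$ has an eigenvalue $\lambda>0$ with $q\ne0$ and $\rho$ small. Since $Z$ is positive, homogeneous, and increasing in $\lambda$, the matrix $\rho Z^{-1}$ is bounded and $(Z^{-1})_{yy}\le g/|q|$. Then (\ref{disp}) requires
$$
\kappa\le[1+o(1)]\max_q\left(gS^2|q|-\Gamma q^2\right)=[1+o(1)]\,\kappa_*,\qquad\kappa_*=\frac{g^2S^4}{4\Gamma}.
$$
Conversely, for $S\neq0$ consider the connected set of pairs $q>0$, $\kappa\ge0$ with $\kappa+\Gamma q^2<(1-\zeta)gS^2q$. For $\ell$ near $\ell_*$, relation (\ref{disp}) excludes $\lambda(q)=0$ on this set. Theorem 1 gives $\lambda(q)>0$ at $\kappa=0$ and small $q$, so $\lambda(q)>0$ throughout the set. As $\zeta$ is arbitrary, the threshold is $\kappa\simeq\kappa_*$, and (\ref{kappa}) converts it into (\ref{threshold}). The proof is complete.

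The instability at this threshold has the wavenumber $q_*=gS^2/2\Gamma$. The exponent $4/3$ in (\ref{rate}) reflects the diffusive relaxation of the crystal. During a growth time the displacement penetrates to a depth $\lambda^{-1/2}\ll1/|q|$, so the elastic field is not quasistatic, as it is in the classical theory \cite{ATG}.

\paragraph*{Thermal activation.}
Now add white noise with correlator $T\delta({\bf r}-{\bf r}')\delta(t-t')$ to Eq.~(\ref{SH}). At small $T$, the nucleation rate per unit length is of order $\exp(-2\Delta/T)$, where $\Delta$ is the energy of the critical nucleus. We compute $\Delta$ at leading order in the setting of Theorem 3(b), without rigorous error bounds.

Let the amplitude $a(y)$ of the zero mode vary slowly, with the scalings $a\sim\kappa\sim S^4$, $\partial_y\sim S^2$, and $\xi\sim Sa$. Minimizing over the elastic field and the core correction gives the quadratic form in (\ref{disp}) at $\lambda=0$. The leading cubic term is $\frac16\langle W'''(U_0),U_1^3\rangle a^3=\gamma a^3/3$. The energy is therefore
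\begin{equation}
{\cal G}=\int\left[\tfrac12a\left(\kappa-gS^2|\partial_y|-\Gamma\partial_y^2\right)a+\tfrac13\gamma a^3\right]dy .
\label{G}
\end{equation}
Each term has density of order $S^{12}$. Translation invariance excludes terms with undifferentiated $\xi$. The omitted terms $a^2\partial_ya$, $a^2\partial_y\xi$, $a^4$, and the bulk anharmonicity are of orders $S^{14}$, $S^{15}$, $S^{16}$, and $S^{19}$.

With $a=-\kappa B/\gamma$ and $y=z(\Gamma/\kappa)^{1/2}$, the critical points of (\ref{G}) obey
\begin{equation}
B-2\tau|\partial_z|B-B''=B^2,\qquad\tau=(\delta_*/\delta)^{1/4}.
\label{benjamin}
\end{equation}
This is the solitary-wave equation of Benjamin, which has localized solutions for $0\le\tau<1$ \cite{benjamin}. The one of least energy is the critical nucleus, so
\begin{equation}
\Delta=\Gamma^{1/2}\kappa^{5/2}\gamma^{-2}\,{\cal B}(\tau),\qquad{\cal B}=\tfrac16\int B^3dz .
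\label{barrier}
\end{equation}
At $\tau=0$ we have $B=\frac32\,{\rm sech}^2(z/2)$ and ${\cal B}=6/5$. Thus $\Delta\propto\delta^{5/4}$ for $\delta\gg\delta_*$, as for an ordinary string in a tilted periodic potential \cite{BL}.

For $\tau\to1$, put $p=2(1-\tau)$ and $B\simeq B_0+(B_1e^{iz}+B_2e^{2iz}+{\rm c.c.})$. Eliminating $B_0=2|B_1|^2$ and $B_2=B_1^2$ leaves the energy density $|B_1'|^2+p|B_1|^2-3|B_1|^4$. Its soliton $B_1=(p/3)^{1/2}\,{\rm sech}(p^{1/2}z)$ has energy $\frac49p^{3/2}$. Consequently
$$
\Delta\simeq\frac{\sqrt2}{9}\,\Gamma^{1/2}\kappa_*^{5/2}\gamma^{-2}\left(\frac{\delta}{\delta_*}-1\right)^{3/2}.
$$
The barrier vanishes at $\delta_*$ rather than at the fold, and the nucleus is a wave packet.

For $\tau>1$, no corrugated state takes over within (\ref{G}). Averaging (\ref{benjamin}) shows that any periodic or localized solution has mean $B_{\rm av}\ge0$. The second variation on $e^{iz}$ is then proportional to $2(1-\tau)-2B_{\rm av}<0$.

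Theorem 1 uses no information about the far fields, so it also applies to grain boundaries, to interfaces between different patterns, and to crystalline slabs. Through (\ref{slope}), a continuation performed on a single strip is enough to detect the instability of the unbounded interface. The speed of the front after it has roughened is not determined here. It depends on the lateral motion of steps, which lies outside any expansion about a planar solution.

\begin{thebibliography}{99}
\bibitem{SH} J. Swift and P. C. Hohenberg, Phys. Rev. A {\bf 15}, 319 (1977).
\bibitem{pomeau} Y. Pomeau, Physica D {\bf 23}, 3 (1986).
\bibitem{AMPT} I. S. Aranson, B. A. Malomed, L. M. Pismen, and L. S. Tsimring, arXiv:patt-sol/9908003; Phys. Rev. E {\bf 62}, R5 (2000).
\bibitem{BK} J. Burke and E. Knobloch, Phys. Rev. E {\bf 73}, 056211 (2006); Chaos {\bf 17}, 037102 (2007).
\bibitem{lloyd19} D. J. B. Lloyd, arXiv:1908.08274.
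\bibitem{LSAC} D. J. B. Lloyd, B. Sandstede, D. Avitabile, and A. R. Champneys, SIAM J. Appl. Dyn. Syst. {\bf 7}, 1049 (2008).
\bibitem{lloyd21} D. J. B. Lloyd, arXiv:1911.03983. The dependence of the folds on the transverse period is computed in Sec.~3.
\bibitem{KC} G. Kozyreff and S. J. Chapman, Phys. Rev. Lett. {\bf 111}, 054501 (2013).
\bibitem{ATG} R. J. Asaro and W. A. Tiller, Metall. Trans. {\bf 3}, 1789 (1972); M. A. Grinfeld, Sov. Phys. Dokl. {\bf 31}, 831 (1986).
\bibitem{MP} V. I. Marchenko and A. Ya. Parshin, Sov. Phys. JETP {\bf 52}, 129 (1980).
\bibitem{PFC} K.-A. Wu and P. W. Voorhees, Phys. Rev. B {\bf 80}, 125408 (2009); Z.-F. Huang and K. R. Elder, arXiv:1003.2611; R. Spatschek and A. Karma, arXiv:1002.1580. Lattice pinning in this model is treated by Z.-F. Huang, arXiv:1212.4233.
\bibitem{politi} P. Politi, G. Grenet, A. Marty, A. Ponchet, and J. Villain, Phys. Rep. {\bf 324}, 271 (2000). This review describes a finite window of unstable wavelengths for a stressed facet, the phenomenological counterpart of the band in Theorem 3(b).
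\bibitem{rolls} For $U=U(x)$, the condition $\sigma_{xx}=0$ says that the mean of $2u_p'Au_p'$ equals $e_+-e_p$, where $e_p$ is the energy density of the rolls. By (\ref{Hq}), the rolls are zigzag unstable whenever $e_p<e_+$. Transverse instabilities of such fronts are known; see Refs.~\cite{BK,lloyd19} and A. Hagberg {\it et al.}, Physica D {\bf 217}, 186 (2006).
\bibitem{GV} V. Gelfreich and A. Vieiro, Nonlinearity {\bf 31}, 4263 (2018).
\bibitem{farfield} D. Morrissey and A. Scheel, SIAM J. Appl. Dyn. Syst. {\bf 14}, 1387 (2015); D. J. B. Lloyd and A. Scheel, {\it ibid.} {\bf 16}, 252 (2017).
\bibitem{benjamin} T. B. Benjamin, J. Fluid Mech. {\bf 245}, 401 (1992); H. Chen and J. L. Bona, Adv. Differential Equations {\bf 3}, 51 (1998).
\bibitem{BL} M. B\"uttiker and R. Landauer, Phys. Rev. A {\bf 23}, 1397 (1981).
\end{thebibliography}
\end{document}
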